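\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{result}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{I\kern-1ptI}}
\newcommand{\CD}{\mathfrak D}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\def\GCR/{Gau\ss--Codazzi--Ricci}

\begin{document}
\title{A short proof of the conformal Bonnet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the conformal Bonnet theorem of Burstall and
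Calderbank, in all dimensions and codimensions, with umbilic points allowed.
On the sum of the tangent and normal bundles, the five conformal \GCR/
equations become the two equations of the Weyl--Schouten theorem. One
application of the Bianchi identity then does the work of Lie algebra homology
and the Bernstein--Gelfand--Gelfand calculus.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The aim of this paper is to prove the fundamental theorem for submanifolds of
the conformal sphere $S^n$ from two standard facts about connections: curvature
satisfies the Bianchi identity, and a flat bundle over a simply connected
manifold is trivialized by its parallel sections.

The subject starts with Cartan~\cite{Car}. Yano and Mut\^o~\cite{YM} described
submanifolds of dimension $m\geq3$ by a system of five equations.
Fialkow~\cite{Fia} and Wang~\cite{Wan} treated submanifolds without umbilics,
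and Burstall, Pedit and Pinkall~\cite{BPP} treated surfaces in a holomorphic
coordinate. The theorem which concerns us is due to Burstall and
Calderbank~\cite[Theorem 11.4]{BC}. It applies for every $m\geq1$, makes no
genericity assumption, and imposes at most three equations in each dimension.
For later developments in curved ambient spaces, see Belgun~\cite{Bel} and
Curry, Gover and Snell~\cite{CGS}.

The difficulty is to show that so few equations suffice. The proof
in~\cite{BC} first establishes an equivalence between M\"obius structures and
conformal Cartan geometries. It then lifts the data to cycles for Lie algebra
homology, and uses the linear and bilinear Bernstein--Gelfand--Gelfand (BGG)
operators of~\cite{CD,CSS} to deduce that a certain connection is flat.

Our model is instead the theorem of Weyl and Schouten~\cite{Sch,Wey}. Let
$\theta$ be the identity $1$-form of a riemannian manifold and $D$ its
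Levi-Civita connection. In dimension at least three, the manifold is
conformally flat precisely when its Schouten tensor $\rho$ satisfies
\[
R^D=\theta\wedge\rho,\qquad d^D\rho=0,
\]
and in dimension at least four the first equation implies the second. We
observe that nothing here requires $\theta$ to be \emph{surjective}. If
$\theta$ is the inclusion of the tangent bundle into the sum of the tangent and
normal bundles, the five components of these two equations are the conformal
\GCR/ equations. A few lines of exterior algebra (Lemma~\ref{l:bianchi}) then
remove the redundant Gau\ss\ and Codazzi equations together.

Several ingredients are borrowed. The light-cone approach to conformal flatness
goes back to Brinkmann~\cite{Bri}; see also~\cite{Her}. Our
connection~\eqref{eq:conn} is given by the usual tractor formula~\cite{BEG},
which appears along a submanifold in~\cite[\S11.1]{BC}, and we recover the
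immersion from it in the standard way, as does~\cite{BC}. The possibility of
verifying the redundancies by differentiation is noted in~\cite[\S11.5]{BC},
but is not carried out there. Our contribution is to keep the tangent and
normal bundles together, which makes that verification almost immediate, and to
base a complete proof upon it.

\subsection*{Contents and results}
Section~\ref{s:data} recalls the definitions needed to state the theorem. In
section~\ref{s:ws} we show that the homological \GCR/ equations of~\cite{BC}
are equivalent to the flatness of one explicit connection. In
section~\ref{s:bonnet} we deduce the following result, stated precisely as
Theorem~\ref{t:main}.

\begin{result}
A conformal M\"obius structure, a normal bundle with metric connection, and a
tracefree second fundamental form \textup(for curves, a conformal
acceleration\textup) come locally from an immersion into $S^n$ exactly when the
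homological \GCR/ equations hold. They determine the immersion modulo the
M\"obius group.
\end{result}

We take only definitions from~\cite{BC}. In particular we use its equations in
their explicit form, and have no need of their interpretation by BGG operators.

\subsection*{A word on notation}
Throughout, $\Sigma$ is a connected conformal $m$-manifold with tangent bundle
$T$, and $1\leq m<n$. We fix any metric $g=\ip{\cdot,\cdot}$ in the conformal
class, and use it to trivialize density bundles and to view bilinear forms as
$T$-valued $1$-forms. We write $e_i$ for a local orthonormal frame of $T$, and
$\Delta=\tr\Hess$. The symbol $\nabla$ denotes the Levi-Civita connection, the
normal connection, or the two coupled; their curvatures are $R^g$ and
$R^\nabla$ respectively.

For $1$-forms whose values can be multiplied,
$(\alpha\wedge\beta)_{X,Y}=\alpha_X\beta_Y-\alpha_Y\beta_X$. Vectors in a
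euclidean space multiply to give skew endomorphisms:
$(u\wedge v)w=\ip{v,w}u-\ip{u,w}v$. Thus, with $\theta_X=X$, we have
$(\theta\wedge\rho)_{X,Y}=X\wedge\rho_Y-Y\wedge\rho_X$.

\section{Conformal submanifolds}\label{s:data}

\subsection{M\"obius structures}
A \emph{M\"obius structure} on $\Sigma$ is a pair of differential operators on
$1$-densities $\ell$ which, in terms of $g$, have the form
\begin{equation}\label{eq:mob}
\mathcal H\ell=(\Hess\ell+\ell r)_0,\qquad
\mathcal S\ell=|d\ell|^2-\tfrac2m\ell(\Delta\ell+\ell\tr r).
\end{equation}
Here $r$ is a symmetric bilinear form and the subscript denotes the tracefree
part. Taking $\ell=1$ recovers $r$, so we identify the structure with $r$. Its
\emph{Weyl} and \emph{Cotton--York curvatures} are
\[
W=R^g-\theta\wedge r,\qquad C=d^\nabla r.
\]
It is \emph{conformal} if $\ric W=0$, where
$(\ric W)(X,Y)=\sum_i\ip{W_{e_i,X}Y,e_i}$. For any symmetric form $Q$,
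\begin{equation}\label{eq:ric}
\ric(\theta\wedge Q)=(m-2)Q+(\tr Q)g.
\end{equation}
Hence conformality means that $r$ is the Schouten tensor when $m\geq3$, and
that $\tr r$ is the Gau\ss\ curvature when $m=2$. It is automatic when $m=1$.

Call a symmetric form $Q$ \emph{admissible} if $m\geq3$, or if $m=2$ and $Q$ is
a pointwise multiple of $g$, or if $m=1$ and $Q=0$. By the preceding
description, every M\"obius structure $P$ is uniquely a sum $r+Q$ with $r$
conformal and $Q$ admissible. We call $r$ the \emph{normalization} of $P$.

\subsection{The primitive data}\label{p:data}

\begin{defn}
\emph{Primitive data} on the conformal manifold $\Sigma$ consist of:
\begin{itemize}
\item a conformal M\"obius structure $r$;
\item a euclidean bundle $N$ of rank $n-m$ with a metric connection $\nabla$;
\item a tracefree symmetric bilinear form $\II$ on $T$ with values in $N$
(necessarily zero if $m=1$);
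\item when $m=1$, an $N$-valued $1$-form $A$, the \emph{conformal
acceleration}.
\end{itemize}
Data which correspond under an isometry of the bundles $N$ are identified.
\end{defn}

We regard $\II$ as a $\mathrm{Hom}(T,N)$-valued $1$-form and write $S$ for its
transpose, so that $\ip{S_X\xi,Y}=\ip{\xi,\II_XY}$.

An immersion induces such data as follows~\cite[\S\S4A, 9.3, 10.1]{BC}. View
$S^n$ as the set of null lines in $\R^{n+1,1}$, whose inner product we denote
by $(\cdot,\cdot)$. The M\"obius group consists of the Lorentz transformations
which preserve the future light-cone. A conformal immersion
$\phi\colon\Sigma\to S^n$ has a unique lift $\sigma$ to this cone with
$(d\sigma,d\sigma)=g$. Since $(\Delta\sigma,d\sigma)=0$ and
$(\Delta\sigma,\sigma)=-m$, the \emph{central sphere congruence}
\[
V=\R\sigma\oplus d\sigma(T)\oplus\R\Delta\sigma
\]
is a subbundle of $\Sigma\times\R^{n+1,1}$ of signature $(m+1,1)$. We put
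\[
N=V^\perp,\qquad \nabla\xi=(d\xi)^\perp,\qquad
\II_XY=(d_Xd_Y\sigma)^\perp,
\]
where $\xi$ is a section of $N$ and $\perp$ denotes projection to $N$. The form
$\II$ is tracefree because $\Delta\sigma\in V$. If $m=1$, then $d\xi$ is
orthogonal to $\sigma$ and $d\sigma$, and $A$ is defined by
$d\xi=\nabla\xi-\ip{A,\xi}\sigma$.

Finally, each function $\ell$ has a \emph{differential lift}, the unique
section $v$ of $V$ such that
\begin{equation}\label{eq:lift}
(v,\sigma)=\ell,\qquad (dv,\sigma)=0,\qquad \tr(dv,d\sigma)=0.
\end{equation}
The operators $\mathcal H\ell=(dv,d\sigma)$ and $\mathcal S\ell=(v,v)$ form a
M\"obius structure, and $r$ is defined to be its normalization. (We check these
assertions about $v$ in the proof of Proposition~\ref{p:induced}.)

\subsection{The homological \GCR/ equations}
Given primitive data, let
$\II^2(X,Y)=\sum_i\ip{\II_Xe_i,\II_Ye_i}$, whose trace is $|\II|^2$, and set
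\begin{equation}\label{eq:QA}
\begin{aligned}
Q&=\begin{cases}
0&m=1,\\
\frac14|\II|^2g&m=2,\\
\frac1{m-2}\bigl(\II^2-\frac1{2(m-1)}|\II|^2g\bigr)&m\geq3,
\end{cases}\\
A&=-\tfrac1{m-1}\divg\II\qquad(m\geq2).
\end{aligned}
\end{equation}
The \emph{homological \GCR/ equations} are:
\begin{align}
W-\theta\wedge Q-S\wedge\II&=0&&(m\geq4),\tag{G1}\label{G1}\\
C+d^\nabla Q+\ip{\II,d^\nabla\II}&=0&&(m=2,3),\tag{G2}\label{G2}\\
d^\nabla\II-A\wedge g&=0&&(m\geq3),\tag{C1}\label{C1}\\
\divg\divg(J\II)+\ip{r,J\II}&=0&&(m=2),\tag{C2}\label{C2}\\
R^\nabla-\II\wedge S&=0.\tag{R}\label{R}
\end{align}
Here $(J\II)(X,Y)=\II(X,JY)$, where $J$ is either local rotation of $T$ through
a right angle, and
\begin{align*}
(A\wedge g)_{X,Y}Z&=\ip{Y,Z}A_X-\ip{X,Z}A_Y,\\
\ip{\II,d^\nabla\II}_{X,Y}(Z)
&=\textstyle\sum_i\ip{\II_Ze_i,(d^\nabla\II)_{X,Y}e_i}.
\end{align*}

\begin{rem}
These are the equations of~\cite[\S11.5]{BC}, written out with the Levi-Civita
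connection of $g$. There $\II$ is called $\II^0$, and the left sides
of~\eqref{G2}, \eqref{C1} and~\eqref{C2} are denoted
$C+\ip{\mathcal B^\nabla(\II^0)}$, $\mathrm{CCoda}^\nabla\II^0$ and
$(\mathcal H^\nabla)^*(J\II^0)$. The sign of the divergence term in
$\mathrm{CCoda}$ is to be read as in the Codazzi equation which it abbreviates,
so that it gives the tracefree part of $d^\nabla\II^0$.
\end{rem}

\section{The Weyl--Schouten equations}\label{s:ws}

\subsection{A connection and its curvature}
Given $(N,\nabla,\II)$, equip $U=T\oplus N$ with the metric connection
\[
D_X(Y+\xi)=(\nabla_XY-S_X\xi)+(\II_XY+\nabla_X\xi).
\]
We view $\theta$ as a $U$-valued $1$-form; then $d^D\theta=0$, since $\II$ is
symmetric.

Let $E=\R\sigma\oplus U\oplus\R\tau$, where $\sigma$ and $\tau$ are declared to
be null and orthogonal to $U$, with $(\sigma,\tau)=1$. This bundle has
signature $(n+1,1)$. Any $U$-valued $1$-form $\rho$ defines a metric connection
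on it by
\begin{equation}\label{eq:conn}
\CD\sigma=\theta,\qquad
\CD u=Du-\ip{\rho,u}\sigma-\ip{\theta,u}\tau,\qquad
\CD\tau=\rho.
\end{equation}

\begin{prop}\label{p:flat}
Suppose that $\ip{\rho_X,Y}$ is symmetric in $X,Y\in T$. Then $\CD$ is flat if
and only if
\begin{equation}\label{eq:ws}
R^D=\theta\wedge\rho\qquad\text{and}\qquad d^D\rho=0.
\end{equation}
\end{prop}
\begin{proof}
The symmetry assumption gives $R^\CD\sigma=d^D\theta=0$ and
$R^\CD\tau=d^D\rho$. The $U$-component of $\CD_X\CD_Yu$ is
$D_XD_Yu-\ip{\rho_Y,u}X-\ip{Y,u}\rho_X$, so that of $R^\CD u$ is
$(R^D-\theta\wedge\rho)u$. Being skew, $R^\CD$ is determined by these
components.
\end{proof}

\subsection{The Bianchi identity}
The next lemma is the reason why three equations are enough.

\begin{lemma}\label{l:bianchi}
If $R^D=\theta\wedge\rho$, then $\omega=d^D\rho$ takes values in $T$ when
$m\geq3$, and vanishes when $m\geq4$.
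\end{lemma}
\begin{proof}
Since $d^DR^D=0$ and $d^D\theta=0$, we have $\theta\wedge\omega=0$. Work at a
point, and for $u\in U$ introduce the scalar forms $\theta^u=\ip{\theta,u}$ and
$\omega^u=\ip{\omega,u}$. Every covector is some $\theta^u$, and our identity
reads
\[
\theta^u\wedge\omega^v=\theta^v\wedge\omega^u\qquad(u,v\in U).
\]
If $v\in N$, then $\theta^v=0$. The $2$-form $\omega^v$ thus has zero product
with every $1$-form, and so vanishes if $m\geq3$.

For general $t,u,v\in U$, the expression
$[tuv]=\theta^t\wedge\theta^u\wedge\omega^v$ is skew in its first two arguments
and symmetric in its last two. As in the uniqueness proof for the Levi-Civita
connection, it is therefore zero:
\[
[tuv]=-[utv]=-[uvt]=[vut]=[vtu]=-[tvu]=-[tuv].
\]
Thus $\omega^v$ has zero product with every $2$-form, and so vanishes if
$m\geq4$.
\end{proof}

\subsection{Tangential and normal components}
We now separate $T$ from $N$, in order to recognize the equations of
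section~\ref{s:data}.

\begin{prop}\label{p:gcr}
Fix primitive data. Let $\rho=r+Q+A$, where $Q$ is any admissible form and $A$
is any $N$-valued $1$-form \textup(the given one if $m=1$\textup). Then $\CD$
is flat if and only if $Q$ and $A$ are given by~\eqref{eq:QA} and the
homological \GCR/ equations hold.
\end{prop}
\begin{proof}
There is nothing to prove for $m=1$, so let $m\geq2$. By
Proposition~\ref{p:flat}, flatness means that $K=R^D-\theta\wedge\rho$ and
$\omega=d^D\rho$ vanish. Since $K$ is skew, it is determined by its blocks
$K^1\colon T\to T$, $K^2\colon T\to N$ and $K^3\colon N\to N$. Substituting
$D=\nabla+\II-S$, we find
\begin{align*}
K^1&=W-\theta\wedge Q-S\wedge\II,&
\omega^T&=C+d^\nabla Q-S\wedge A,\\
K^2&=d^\nabla\II-A\wedge g,&
\omega^N&=d^\nabla A+\II\wedge(r+Q),\\
K^3&=R^\nabla-\II\wedge S.
\end{align*}
As $\ric W=0$ and $\tr\II=0$, contraction gives, with the help
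of~\eqref{eq:ric},
\[
\ric K^1=\II^2-(m-2)Q-(\tr Q)g,\qquad
\textstyle\sum_iK^2_{e_i,\,\cdot}\,e_i=\divg\II+(m-1)A.
\]
These traces vanish exactly when~\eqref{eq:QA} holds, which we may therefore
assume. Then $K^1$, $K^2$, $K^3$ are the left sides of~\eqref{G1}, \eqref{C1},
\eqref{R}. We make three observations.

\smallskip
(i) \emph{$K^2=0$ if $m=2$, and $K^1=0$ if $m\leq3$.} For $m=2$, each component
of $K^1$ or $K^2$ is, up to sign, a component of its trace. For $m=3$, put
$K_{ijkl}=\ip{K^1_{e_i,e_j}e_k,e_l}$. Then $\ric K^1=0$ says that $K_{ijki}=0$
for distinct $i,j,k$, and that $K_{1221}$, $K_{1331}$, $K_{2332}$ have zero
pairwise sums. Hence all components vanish.

\smallskip
(ii) \emph{If $K^2=0$, then $\omega^T$ is the left side of~\eqref{G2}.} Indeed,
$d^\nabla\II=A\wedge g$ gives
\[
\ip{\II,d^\nabla\II}_{X,Y}(Z)=\ip{\II_ZY,A_X}-\ip{\II_ZX,A_Y}
=-\ip{(S\wedge A)_{X,Y},Z}.
\]

(iii) \emph{If $m=2$, then $\omega^N=0$ is equivalent to~\eqref{C2}.} Here
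$\II\wedge Q=0$, since $Q$ is a multiple of $g$, and $\divg(J\II)=-A\circ J$.
Taking $e_2=Je_1$, we obtain
\[
\divg\divg(J\II)=-(d^\nabla A)_{e_1,e_2},\qquad
\ip{r,J\II}=\textstyle\sum_i\II(r_{e_i},Je_i)=-(\II\wedge r)_{e_1,e_2}.
\]

The homological equations therefore say precisely that $K=0$, together with
$\omega=0$ if $m=2$ and $\omega^T=0$ if $m=3$. By Lemma~\ref{l:bianchi}, this
is equivalent in every dimension to $K=0$ and $\omega=0$.
\end{proof}

\section{The conformal Bonnet theorem}\label{s:bonnet}

\subsection{The connection of an immersion}
Let $\phi\colon\Sigma\to S^n$ be a conformal immersion, with $\sigma$, $V$, $N$,
$\nabla$ and $\II$ as in~\S\ref{p:data}, and identify $T$ with $d\sigma(T)$.
The orthogonal complement of $T$ in $V$ is a lorentzian plane containing
$\sigma$, so it has a unique null section $\tau$ with $(\sigma,\tau)=1$. This
identifies $\Sigma\times\R^{n+1,1}$ with $E$.

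\begin{prop}\label{p:induced}
The trivial connection $d$ is given by~\eqref{eq:conn} with
$\rho=d\tau=r+Q+A$, where $r$ is the induced conformal M\"obius structure, $Q$
is admissible, and $A$ is $N$-valued. If $m=1$, then $A$ is the induced
conformal acceleration.
\end{prop}
\begin{proof}
The form $\rho=d\tau$ is orthogonal to $\sigma$ and $\tau$, hence $U$-valued.
For a section $u$ of $U$, the $U$-component of $du$ is $Du$ by the Gau\ss\ and
Weingarten formulae. The other components are found by differentiating
$(u,\sigma)=0=(u,\tau)$. This proves~\eqref{eq:conn}, and with it the last
assertion.

The tangential part of $\rho$ is
$P(X,Y)=(d_X\tau,d_Y\sigma)=-(\tau,\Hess\sigma(X,Y))$, which is symmetric. A
section of $V$ with $(v,\sigma)=\ell$ has the form $v=a\sigma+Z+\ell\tau$ with
$Z\in T$, and~\eqref{eq:conn} gives
\[
(dv,\sigma)=d\ell-\ip{Z,\cdot},\qquad
(dv,d\sigma)=ag+\nabla Z+\ell P,\qquad (v,v)=|Z|^2+2a\ell.
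\]
So~\eqref{eq:lift} has the unique solution $Z=\grad\ell$,
$a=-\frac1m(\Delta\ell+\ell\tr P)$, and the resulting operators
are~\eqref{eq:mob} with $P$ in place of $r$. Thus $r$ is the normalization of
$P$; that is, $P=r+Q$ with $Q$ admissible.
\end{proof}

\subsection{Existence and uniqueness}
The theorem now follows by comparing Propositions~\ref{p:gcr}
and~\ref{p:induced}.

\begin{thm}\label{t:main}
Let $\Sigma$ be a connected conformal $m$-manifold, $1\leq m<n$. Primitive data
on $\Sigma$ are locally induced by conformal immersions into $S^n$ if and only
if they satisfy the homological \GCR/ equations~\eqref{G1}--\eqref{R}. In that
case an immersion inducing them exists on every simply connected open set. Two
immersions of a connected open set which induce the same data differ by a
M\"obius transformation.
\end{thm}
\begin{proof}
Suppose an immersion induces the data. Since $d$ is flat,
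Propositions~\ref{p:induced} and~\ref{p:gcr} show that the equations hold and
that $Q$ and $A$ are given by~\eqref{eq:QA}. In particular, the data determine
$(E,\CD,\sigma)$. Two immersions with the same data thus yield an isometry of
the bundle $\Sigma\times\R^{n+1,1}$ which preserves $d$ and carries one lift to
the other. It is a constant Lorentz transformation preserving the future cone,
which proves uniqueness.

Conversely, suppose the equations hold and $\Sigma$ is simply connected. Define
$\rho=r+Q+A$ using~\eqref{eq:QA}. Then $\CD$ is flat by
Proposition~\ref{p:gcr}, so there is an isometry
$(E,\CD)\cong(\Sigma\times\R^{n+1,1},d)$. After changing its sign if necessary,
$\sigma$ becomes a map into the future light-cone with $(d\sigma,d\sigma)=g$.
It is therefore the lift of a conformal immersion $\phi$. By~\eqref{eq:conn},
\[
\Hess\sigma=\II-(r+Q)\sigma-g\tau,\qquad
\Delta\sigma=-\tr(r+Q)\,\sigma-m\tau.
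\]
Hence the central sphere congruence of $\phi$ is
$\R\sigma\oplus T\oplus\R\tau$, and $\phi$ induces the given $N$, $\nabla$ and
$\II$. Moreover, $\tau$ and $\rho=d\tau$ are those of
Proposition~\ref{p:induced}. It follows that $\phi$ induces the normalization
of $r+Q$, which is $r$, and, when $m=1$, the conformal acceleration $A$.
\end{proof}

\begin{rem}
The metric $g$ was arbitrary, and we never used the conformal invariance of the
equations. The invariance of the system is instead a consequence of the
theorem. The argument also applies with $N=0$, where for $m\geq3$ it proves the
Weyl--Schouten theorem.
\end{rem}

\end{document}
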